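\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\begin{document}
\title{Extracting the Whole Hysteresis Loop through States That Feedback Cannot Hold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A perturbation method is given that extracts the entire steady-state curve of a bistable system from one output and one parameter, with no model, dimension bound or trial gains. Earlier tracking methods need every unstable mode to be controllable and observable along the curve, and this fails at isolated states in an open set of systems. We prove that a small period-two modulation carries a generic system through these states. For noise amplitude $\sigma$, the run stays within $\sigma^{1/2}$ of the curve and records it with error $\sigma$, up to logarithmic factors. Both exponents are optimal. A bistable map and a delay feedback system are treated analytically.
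\end{abstract}
\maketitle

\section{Introduction}

Bistability is found in optical, chemical and mechanical systems \cite{Gibbs76,Raze}. Its usual signature is an S-shaped curve of steady states. A parameter sweep shows only the two outer branches. The intermediate branch, which sets the threshold for switching, is unstable, and in the absence of a model it has to be measured under feedback.

Zimmermann {\it et al.} \cite{Zimm} and Macke {\it et al.} \cite{Macke} made early measurements of this kind. In 1999 Liu {\it et al.} \cite{Liu}, building on the small-perturbation control of Ott, Grebogi and Yorke \cite{OGY}, used the law
\begin{equation}
p_{i+1}=p_0+k(y_{i+1}-y_i)+k'(p_i-p_0), \label{liu}
\end{equation}
where $y$ is the output and $p$ the adjustable parameter. They took $k'$ slightly above 1, found $k$ by scanning, and tracked the intermediate branches of two models numerically. The position of the target is not needed. The unstable filters of Pyragas {\it et al.} \cite{Pyragas} and the washout filters of Hassouneh {\it et al.} \cite{Hassouneh} share this property.

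Control-based continuation \cite{Siettos,Sieber,Barton,Raze} follows a branch around its folds once stabilizing gains are supplied. Adaptive versions have been proved for systems of known structure \cite{Li,Rezaee}. Petrov {\it et al.} \cite{Petrov} obtained the gains from a linear recursive model fitted to one output. Berberich {\it et al.} \cite{Berberich} proved that a data-driven predictive controller can move an unknown system along its steady states. They assume controllability, observability, no multiplier equal to 1, a bound on the dimension, and persistently exciting closed-loop data.

These methods all require the linearization to be stabilizable at every state visited. Panagiotopoulos {\it et al.} \cite{Pana} pointed out that controllability through a single parameter is lost at events of codimension one, so that a generic branch may meet them. They removed these singularities for state feedback by adding a second actuator. A single output has the same defect with respect to observability. When the affected mode is unstable, no gain makes the state linearly stable.

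Here we show that neither a second actuator nor a second sensor is needed. One procedure traces the whole curve, through folds, oscillatory instabilities and the singular states just described, in finite or infinite dimension. We also determine, up to logarithms, the smallest excursion with which this can be done. To our knowledge neither result was available.

Several ingredients are borrowed. Alternating identification and redesign goes back to Refs.~\cite{Petrov,Lee}, and fitting within a noise tolerance is set-membership estimation \cite{Milanese}. The form of our controller comes from system level synthesis \cite{Wang,Ho}. Moving off an equilibrium to regain controllability or observability is the idea of Coron's return method \cite{Coron} and of work on unobservable targets \cite{Brivadis}, where the model is known.

Section II states the results, describes the method and gives the proofs. Section III treats a two-dimensional and an infinite-dimensional example. Section IV summarizes the results and their limits.

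\section{The basic idea of the method and its guarantees}

\subsection{The system and the results}

Consider a sampled system
\begin{equation}
x_{i+1}=f(x_i,p_i)+\xi_i,\qquad y_i=h(x_i)+\eta_i,\qquad |\xi_i|,|\eta_i|\le\sigma . \label{sys}
\end{equation}
The state lies in a real Banach space, $p$ and $y$ are scalars, and $f,h$ are smooth and unknown. The noise is otherwise arbitrary. Let $\Gamma$ be a smooth embedded arc of steady states $\gamma(s)=(x(s),p(s))$, $0\le s\le S$. Along it put $A=f_x$, $b=f_p$ and $c=h_x$. We assume that $A$ has essential spectral radius below 1, which is automatic if the dimension is finite or $A$ is compact. The first state $\gamma(0)$ is linearly stable.

A multiplier $\lambda$ (an eigenvalue of $A$) with $|\lambda|\ge1$ is {\it unreachable} if a left eigenvector $\phi$ has $\phi b=0$. It is {\it unseen} if a right eigenvector $\psi$ has $c\psi=0$. These are the two ways to fail the Hautus test. In either case we call the multiplier and the state {\it blind}. A blind multiplier survives in the linearization of every smooth feedback loop.

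If $-1$ is not blind, the equation $(A+1)w_x+bw_p=0$ has a solution $w=(w_x,w_p)\neq0$, unique up to a factor. Our only further assumption is the following.

\medskip\noindent
{\bf Condition (G).} A blind state of $\Gamma$ has only one blind multiplier $\lambda$. It is real and algebraically simple, $|\lambda|>1$, and $-\lambda$ is not a multiplier. It is not both unreachable and unseen, and $\kappa\ne0$, where
\begin{equation}
\kappa=\begin{cases}\phi f''\big[w,(-(A+\lambda)^{-1}b,\,1)\big]&\text{if unreachable},\\[2pt]
h''[w_x,\psi]-c(A+\lambda)^{-1}f''\big[w,(\psi,0)\big]&\text{if unseen}.\end{cases}\label{kappa}
\end{equation}

Section II\,G shows that (G) is generic in finite dimension. Since $+1$ is not blind, the arc continues slightly past its ends, and the observed curve $\Upsilon(s)=(p(s),h(x(s)))$ has nonzero velocity. We take $s$ to be the arc length of $\Upsilon$.

A run {\it traces $\Gamma$ within $\varepsilon$} if there is a finite sequence $s_i\in[0,S]$, starting at $0$ and ending at $S$, with
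\[
|s_{i+1}-s_i|\le\varepsilon,\qquad |(x_i,p_i)-\gamma(s_i)|\le\varepsilon .
\]
Put $\ell=\ln(1/\sigma)$. Constants $C$, and those implied by $O(\cdot)$, depend only on $f$, $h$ and $\Gamma$.

\medskip\noindent
{\bf Theorem 1.} {\it The procedure of Sec.~II\,B uses only $\sigma$, $p(0)$ and the initial direction of $p$. Assume (G), let $\sigma$ be small enough, and let $|x_0-x(0)|\le\sigma$. Then the following hold for every noise sequence.

(a) The run traces $\Gamma$ within $O(\ell^{12}\sigma^{1/2})$, in $O(\ell^2\sigma^{-1/2})$ steps.

(b) The polygon through the recorded points lies within $O(\ell^{24}\sigma)$ of $\Upsilon$.

(c) The run can be stopped at any interior state $\gamma(\bar s)$ that is not blind and has no multiplier $\pm1$. The experimenter names only $p(\bar s)$ and the crossing of this value at which to stop. Then $\limsup_i|(x_i,p_i)-\gamma(\bar s)|=O(\sigma')$, where $\sigma'\le\sigma$ is the actual noise amplitude. Without noise the perturbation tends to zero.

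If $\Gamma$ has no blind state, smaller amplitudes and more steps give tracing within $O(\ell^{24}\sigma)$.}

\medskip\noindent
{\bf Theorem 2.} {\it Let an interior state of $\Gamma$ have a real blind multiplier with $|\lambda|>1$. Suppose a deterministic causal law, which may depend on $f$ and $h$, traces $\Gamma$ within $\varepsilon$ from $x_0=x(0)$ for every noise sequence. Then $\varepsilon\ge\sigma^{1/2}/C$ for all small $\sigma$.}

\medskip
Thus one blind state raises the necessary excursion from about $\sigma$ to about $\sigma^{1/2}$. The exponent in (b) is also optimal, since a sensor offset $\sigma$ cannot be told from noise.

\subsection{The control procedure}

A state is blind when one number, $\phi b$ or $c\psi$, vanishes. On a nearby period-two orbit of amplitude $a$ there are two such numbers, one for each phase. They differ by about $2\kappa a$, so they cannot both vanish. We therefore follow period-two orbits of small amplitude and record their midpoints.

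Group the steps in pairs:
\[
u_t=(p_{2t},p_{2t+1}),\qquad v_t=(y_{2t-2},y_{2t-1}),\qquad \zeta_t=(u_t,v_t)\in\mathbb R^4 .
\]
Superscripts $u$ and $v$ denote the two halves of such a vector. Its midpoint and half-difference are $\zeta^\pm=\frac12(u^{(1)}\pm u^{(2)},\,v^{(1)}\pm v^{(2)})$. We write $\Delta\zeta_t=\zeta_t-\zeta_{t-1}$.

A {\it filter} $T=(T_j)$ is a sequence of real matrices acting by convolution, with symbol $T(z)=\sum T_jz^{-j}$. It is causal if $T_j=0$ for $j<0$. Its adjoint $T^*$ has coefficients $T_{-j}^{\mathsf T}$. We use the norms $\|T\|=\sum|T_j|$ and $\|T\|_2^2=\sum\operatorname{tr}T_jT_j^{\mathsf T}$.

Set
\begin{equation}
L=\lceil\ell^2\rceil,\qquad \alpha=\sigma^{1/2},\qquad \delta=\ell^{12}\alpha .
\end{equation}
For the last assertion of Theorem 1 take $\alpha=\ell^{12}\sigma$ instead. The control law is
\begin{equation}
\zeta_t=r_t+\sum_{j\le t}Z^{[j]}_{t-j}\,\omega_j . \label{law}
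\end{equation}
Here $r_t$ is a reference signal and $\omega_t\in\mathbb R^2$ is an internal variable. The $4\times2$ filter $Z^{[j]}$ is the one in force at time $j$. It has lags $0,\dots,L$ and $Z^v_0=I$. Hence the $v$-half of (\ref{law}) gives $\omega_t$ from the measurement, and the $u$-half then gives $u_t$.

The run consists of cycles of $60L$ pairs, and $t$ is counted from the start of the current cycle. A cycle inherits a point $\bar r$, a filter $Z$, and a $4\times4$ filter $\hat P$ with lags $|j|\le L$. It has three parts.

Firstly, the reference starts at $r_0=\bar r$ and makes five moves,
\begin{equation}
\Delta r_t=\alpha\sum_{m=1}^5\hat P_{t-10mL}\,e_m . \label{moves}
\end{equation}
The probes $e_1,\dots,e_4$ are the standard basis, and $e_5=q-e_1-\dots-e_4$. The reference thus comes to rest at $\tilde r=\bar r+\alpha\hat P(1)q$. In the steering vector $q$, the part $q^+$ is the unit vector along the previous cycle's $(\hat P(1)q)^+$. The first time, it is $(\pm1,0)$, according to the desired direction of $p$. The other part is $q^-=\pm\bar r^-/|\bar r^-|$, with the plus sign when $|\bar r^-|<\delta$.

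Secondly, we fit a $2\times4$ filter $\hat W$ with lags $0,\dots,L$:
\begin{equation}
\text{minimize }\|\hat W\|_2\quad\text{subject to}\quad \hat W_0=(0,I),\quad |(\hat W\Delta\zeta)_t|\le\ell^3\sigma\ \ (5L\le t\le55L). \label{fit}
\end{equation}
As in (\ref{liu}), taking differences removes the unknown position of the state.

Finally, the data for the next cycle are
\begin{align}
Z&:\ \text{a minimizer of }\|Z\|\ \text{subject to}\ Z_0^v=I,\ \ \|\hat WZ-I\|\le\tfrac18, \label{design}\\
\hat P&=I-\hat W^*(\hat W\hat W^*)^{-1}\hat W,\ \text{cut off to }|j|\le L, \label{proj}\\
\bar r&=\tilde r+\hat W(1)^\dagger\,[\hat W(\zeta-\tilde r)]_{55L}, \label{center}
\end{align}
where $\dagger$ is the pseudoinverse. The point $\bar r^+$ is recorded.

To start, apply $p_i=p(0)+(-1)^i\delta$ without feedback for $60L$ pairs. Cycle 0 also has no feedback. In it $u^{(1)}$ is raised by $\alpha$ at $t=10L$, and $u^{(2)}$ at $t=20L$. Then compute (\ref{fit})--(\ref{proj}) and let $\bar r$ be the last measured $\zeta$. Throughout the start we put $r=\zeta$ and $\omega=0$.

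\subsection{The linear response on period-two orbits}

Period-two orbits solve $f(x^0,p^0)=x^1$ and $f(x^1,p^1)=x^0$. On $\Gamma$ the derivative of these equations splits into $(A-1,b)$ and $(A+1,b)$. Both are onto and have one-dimensional kernels. The nearby orbits therefore form a smooth surface, with coordinates $\theta=(s,a)$ such that
\[
(x^j,p^j)=\gamma(s)+(-1)^ja\,w(s)+O(a^2).
\]
The vector $n=(w_p,cw_x)$ is nonzero because $-1$ is not unseen, and we scale $w$ so that $|n|=1$. The value $\zeta_*(\theta)$ of $\zeta$ on the orbit satisfies
\begin{equation}
\zeta_*^+=\Upsilon(s)+O(a^2),\qquad \zeta_*^-=a\,n(s)+O(a^2). \label{surface}
\end{equation}
The {\it strip} is the set $\delta/2\le|a|\le2\delta/|w_p(0)|$. Here $w_p(0)\ne0$ because $\gamma(0)$ is stable.

Let $X_t=(x_{2t},v_t)$, and let a tilde on $X,u,v,\zeta$ denote the deviation from the orbit $\theta$. Then
\begin{equation}
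\tilde X_{t+1}=\cA\tilde X_t+\cB\tilde u_t+d_t,\qquad \tilde v_t=\cC\tilde X_t,\qquad |d_t|\le C(\sigma+D_t^2), \label{lin}
\end{equation}
where $D_t=|\tilde X_t|+|\tilde u_t|$. We extend the deviations by zero to times before the run, which adds one bounded term to $d$.

\medskip\noindent
{\bf Lemma 1.} {\it Let $\theta$ lie in the strip and put $M=1/\delta$. Alternatively, let $s$ lie in a compact set without blind states, let $a$ be small or zero, and put $M=1$. There are causal filters $W$ ($2\times4$) and $Z^\circ$ ($4\times2$), a positive definite matrix $\Omega$, and $\rho<1$ independent of $\theta$ and $\sigma$, with these properties.

(i) $W_0=(0,I)$, $Z^{\circ v}_0=I$, $WZ^\circ=I$ and $WW^*=\Omega$. Also $|\Omega^{\pm1}|\le C$, $|W_j|\le C\rho^j$ and $|Z^\circ_j|\le CM\rho^j$.

(ii) A solution of the linear equations in (\ref{lin}) that is bounded in the past has $|(W\tilde\zeta)_t|\le C\sum_{j\ge0}\rho^j|d_{t-j}|$.

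(iii) If in addition $\tilde\zeta$ and $d$ are bounded, then $|\tilde X_t|\le C\sum_{j\in\mathbb Z}\rho^{|j|}(|\tilde\zeta_{t-j}|+|d_{t-j}|)$.

(iv) The filter $P=I-W^*\Omega^{-1}W$ is Lipschitz in $\theta$ in the norm $\|\cdot\|$, and $P(1)$ is the orthogonal projector onto the tangent plane of the surface $\zeta_*$.}

\medskip\noindent
{\it Proof.} By compactness it suffices to work near one point $(s_b,0)$. We take it to be blind. Otherwise the same proof applies with no mode split off.

At $a=0$, the eigenvectors of the paired system that fail the Hautus test for a given multiplier form a finite-dimensional $A$-invariant space on which $b$ or $c$ vanishes. That space contains a blind eigenvector of $A$. So only the multiplier $\mu=\lambda^2$ fails the test, and by (G) it is simple. Continue $\mu$ and its square root $\lambda$ in $\theta$, and split this mode off by its spectral projection. Its coordinate obeys $Y_{t+1}=\mu Y_t+\beta\tilde u_t+d^Y_t$ and contributes $\chi Y_t$ to $\tilde v_t$. The remaining part is stabilizable and detectable.

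Let $A_j,b_j,c_j$ be the derivatives at phase $j=0,1$. Choose eigenvectors with
\[
\phi_1A_0=\lambda\phi_0,\quad \phi_0A_1=\lambda\phi_1,\qquad A_0\psi_0=\lambda\psi_1,\quad A_1\psi_1=\lambda\psi_0 .
\]
Then $\beta=(\lambda\phi_1b_0,\ \phi_0b_1)$ and $\chi=\mu^{-1}(c_0\psi_0,\ \lambda c_1\psi_1)^{\mathsf T}$. Write $A_0-A_1=2aA'+O(a^2)$, and likewise for $b,c,\phi,\psi$. Subtracting the paired equations gives
\[
\phi'=\phi A'(A+\lambda)^{-1},\qquad \psi'=-(A+\lambda)^{-1}A'\psi .
\]
Hence
\[
\phi_1b_0-\phi_0b_1=2a(\phi b'-\phi'b)+O(a^2),\qquad c_0\psi_0-c_1\psi_1=2a(c'\psi+c\psi')+O(a^2).
\]
At $s_b$ the two brackets are the two expressions (\ref{kappa}). By (G), one of $|\beta|,|\chi|$ is therefore at least $|a|/C$, and the other is at least $1/C$.

Multiply $Y$ by $|\chi|$. The mode then has a unit output vector and a bounded input vector. Such systems form a compact family of detectable systems. So there are gains $\Lambda=O(1)$, locally constant over the family, with $|(\cA-\Lambda\cC)^j|\le C\rho^j$. Next divide the new coordinate by $|\chi||\beta|$, which makes the input vector a unit vector. In the same way there is $K=O(1)$ with $|(\cA+\cB K)^j|\le C\rho^j$. In this second scaling $\cC=O(1)$ and $\Lambda=O(M)$. Define the standard factors \cite{Nett}
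\[
W=\big(-\cC(z-\cA+\Lambda\cC)^{-1}\cB,\ \ I-\cC(z-\cA+\Lambda\cC)^{-1}\Lambda\big),\qquad
Z^\circ=\begin{pmatrix}K(z-\cA-\cB K)^{-1}\Lambda\\ I+\cC(z-\cA-\cB K)^{-1}\Lambda\end{pmatrix}.
\]
They satisfy $WZ^\circ=I$ and $W\tilde\zeta=\cC(z-\cA+\Lambda\cC)^{-1}d$, and they do not depend on the scaling. Estimating $W$ in the first scaling and $Z^\circ$ in the second gives (ii) and the decay bounds in (i).

We next normalize $W$. Suppose $\nu W(z)=0$ for a row vector $\nu$ and $|z|=1$. Then $\Phi=\nu\cC(z-\cA+\Lambda\cC)^{-1}$ satisfies $\Phi\cB=0$, $\nu=\Phi\Lambda$ and $\Phi(z-\cA)=0$. No member of the compact family has an unreachable mode on the unit circle, so $\Phi=0$ and $\nu=0$. Thus $WW^*$ is uniformly positive on the circle, and uniformly invertible on a fixed annulus around it.

By matrix spectral factorization \cite{WM}, $WW^*=\Theta\Omega\Theta^*$, where $\Theta^{\pm1}$ are bounded and analytic in $|z|>1$ and $\Theta(\infty)=I$. The maximum principle applied to $(\Theta\Omega^{1/2})^{\pm1}$ bounds $\Omega^{\pm1}$ and $\Theta^{\pm1}$ uniformly. The identity $\Theta=WW^*(\Theta^*)^{-1}\Omega^{-1}$ continues $\Theta^{\pm1}$ into the annulus, so their coefficients decay at a uniform geometric rate. Replacing $W,Z^\circ$ by $\Theta^{-1}W,\,Z^\circ\Theta$ and enlarging $\rho$ completes (i).

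For (iii), detectability shows that $\tilde X$ is bounded. So, in the original scale,
\[
Y_t=-\sum_{j\ge0}\mu^{-j-1}(\beta\tilde u_{t+j}+d^Y_{t+j}).
\]
The remaining part of $\tilde X$ is recovered from $\tilde u$ and $\tilde v-\chi Y$ by an observer with bounded gain.

For (iv), let $|z|=1$. Since the Hautus test holds there, the vectors $(u,\cC X)$ with $(z-\cA)X=\cB u$ form a plane. It depends smoothly on $z$ and $\theta$, even at $a=0$. The rank-two matrix $W(z)$ annihilates this plane, so $P(z)$ is the orthogonal projector onto it. Joint smoothness gives the Lipschitz bound. For $z=1$ the plane is the tangent plane. \hfill$\square$

\subsection{What one cycle measures}

For both choices of $\alpha$ we have
\begin{equation}
\alpha^2\le\sigma,\qquad M\sigma/\alpha\le\ell^{-12}. \label{scales}
\end{equation}
Since $L\ge\ell^2$, the number $\rho^L$ is smaller than any power of $\sigma$. We call such terms {\it negligible} and omit them. This covers all effects of the remote, bounded history of the run.

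Put $\Pi=P$, except in cycle 0. There put $\Pi=(V,0)$, where $V$ is the $4\times2$ response of $\tilde\zeta$ to $\tilde u$ in the stable linear system. Then $P=V(V^*V)^{-1}V^*$ and $V^*V\ge I$. In both cases $P\Pi=\Pi$, and $P=\Pi\Pi'$ for some $\Pi'$ with $\|\Pi'\|\le C$. A cycle is {\it good for $\theta$} if $D_t\le\ell\alpha$ throughout and
\begin{equation}
\Big|\Delta\zeta_t-\alpha\sum_{m=1}^4\Pi_{t-10mL}\,e_m\Big|\le\ell^{-3}\alpha\qquad(5L\le t\le45L). \label{good}
\end{equation}

\medskip\noindent
{\bf Lemma 2.} {\it If a cycle is good for $\theta$, then (\ref{fit})--(\ref{proj}) are well defined, and
\begin{gather}
\hat W=TW+E,\qquad \|T-I\|=o(1),\qquad \|E\|\le C\ell^5\sigma/\alpha, \label{TE}\\
\|Z\|\le CM,\qquad \|WZ-I\|\le\tfrac14,\qquad \|\hat P-P\|\le C\ell^5\sigma/\alpha . \label{out}
\end{gather}
The filters $T$ and $E$ are negligible outside the lags $-L,\dots,2L$.}

\medskip\noindent
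{\it Proof.} By Lemma 1(ii), $|(W\tilde\zeta)_t|\le C\ell^2\sigma$ for $L\le t<60L$. So $W$, cut off at lag $L$, is feasible in (\ref{fit}). It follows that $\|\hat W\|_2^2\le\operatorname{tr}\Omega$ and $\|\hat W\|\le C\ell$.

Put $T=\hat WW^*\Omega^{-1}$ and $E=\hat WP$, so that $\hat W=TW+E$. The filters $T$, $E$ and $E\Pi=\hat W\Pi$ are negligible outside the lags $-L,\dots,2L$. Set $\tilde\zeta=0$ after the cycle. On the window of (\ref{fit}), both $\hat W\Delta\zeta$ and $TW\Delta\zeta$ are $O(\ell^3\sigma)$, and hence so is $E\Delta\zeta$. Evaluate it at $t=10mL+j$, for $1\le m\le4$ and $-L\le j\le2L$. By (\ref{good}),
\[
\alpha|(E\Pi)_je_m|\le C\ell^3\sigma+\ell^{-3}\alpha\|E\| .
\]
Summing over $j$ and $m$ and using $E=E\Pi\Pi'$ gives $\|E\|\le C\ell^5\sigma/\alpha+C\|E\|/\ell$. This proves the bound on $E$. By (\ref{scales}), $M\|E\|=O(\ell^{-7})$.

The filter $T^c=\hat WZ^\circ=T+EZ^\circ$ is causal, with $T^c_0=I$, and $\hat W=T^cW+O(\ell^{-7})$. Because $WW^*=\Omega$,
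\[
\operatorname{tr}\Omega+\sum_{j\ge1}\operatorname{tr}\big(T^c_j\,\Omega\,T^{c\,\mathsf T}_j\big)=\|T^cW\|_2^2\le\operatorname{tr}\Omega+O(\ell^{-7}).
\]
Since $T^c$ is negligible beyond lag $2L$, the Cauchy--Schwarz inequality gives $\|T^c-I\|=O(\ell^{-5/2})$. This proves (\ref{TE}).

It also shows that $Z^\circ$, cut off at lag $L$, is feasible in (\ref{design}), so $\|Z\|\le CM$. Then $WZ=T^{-1}(\hat WZ-EZ)$ is within $\frac18+o(1)$ of $I$. Finally, the expression in (\ref{proj}) is unchanged if $\hat W$ is replaced by $T^{-1}\hat W=W+O(\|E\|)$. This gives the bound on $\hat P$. \hfill$\square$

\subsection{Tracking and stabilizing: proof of Theorem 1}

We show that at the start of every cycle $N\ge1$ there is a point $\theta_N$ in the strip for which the following hold.

\smallskip
(H1) $|\bar r-\zeta_*|\le\ell^6\sigma$, and $|r_t-\zeta_*|\le\ell^7\sigma$ for the preceding $L$ pairs.

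(H2) $|\omega_t|\le\ell^8\sigma$ at all earlier times.

(H3) The preceding two cycles (one if $N=1$) are good for $\theta_N$.

\smallskip\noindent
These statements contain no unspecified constant, so the constants below do not grow with $N$.

For $N=1$, take the stable orbit that belongs to the last input of cycle 0. It has $|a|=(1+o(1))\delta/|w_p(0)|$. Linear stability and (\ref{lin}) give $D_t=O(\alpha)$ during cycle 0, an error $O(\sigma)$ in (\ref{good}), and $\tilde\zeta_t=O(\sigma)$ for $t\ge21L$. So (H1)--(H3) hold. Now assume them for $N$, and take $\theta=\theta_N$.

{\it The run stays close.} Suppose that $D_t\le\ell\alpha$ before some time $t_0$ of cycle $N$. Consider an auxiliary run that agrees with the true one up to $X_{t_0}$ and has $d_t=0$ for $t\ge t_0$. Its controller completes the moves (\ref{moves}) and then keeps $r$ and $Z$ fixed forever.

In this run $|(W\tilde\zeta)_t|\le C\ell^2\sigma$ for all $t\ge0$. Since $WP=0$, the moves contribute only $O(\alpha\|\hat P-P\|)$ to $W(r-\zeta_*)$. By (H1) and (\ref{out}), the latter is therefore $O(\ell^7\sigma)$. Apply $W$ to (\ref{law}):
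\[
\omega_t=(W\tilde\zeta)_t-[W(r-\zeta_*)]_t-\sum_{j<t}(WZ^{[j]})_{t-j}\,\omega_j .
\]
Only the current and the previous filter contribute more than a negligible amount, and each satisfies (\ref{out}) by (H3). Induction on $t$ gives
\[
|\omega_t|\le C\ell^7\sigma+\big(\tfrac14+\tfrac14\big)\ell^8\sigma\le\ell^8\sigma .
\]
Hence $|\zeta_t-r_t|\le CM\ell^8\sigma\le C\ell^{-4}\alpha$, and $|\tilde\zeta_t|\le C\alpha$ for all $t\ge-L$. Lemma 1(iii) now yields $D_{t_0}\le C\alpha\le\ell\alpha$.

The two runs share $X_{t_0}$, $\omega_{t_0}$ and $u_{t_0}$. Induction on $t_0$ therefore proves these bounds for the true run over the whole cycle. They give (H2) for $N+1$, and (\ref{good}) with error $O(\ell^{-4}\alpha)$. By Lemma 1(iv), the cycle is good for every point of the strip within $O(\alpha)$ of $\theta_N$. The same is true of cycle 0 and $\theta_1$.

{\it The reference stays on the surface.} For the new $\hat W$ and $\bar r$, Eqs.~(\ref{center}) and (\ref{TE}) give
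\[
\hat W(1)(\bar r-\zeta_*)=(TW\tilde\zeta+E\tilde\zeta)_{55L}=O(\ell^5\sigma).
\]
By (H1) and (\ref{out}), $W(1)(\tilde r-\zeta_*)=O(\ell^6\sigma)$, and by (\ref{TE}) the same holds with $\hat W(1)$. The correction (\ref{center}) is therefore $O(\ell^6\sigma)$. Using (\ref{TE}) once more, $W(1)(\bar r-\zeta_*)=O(\ell^5\sigma)$.

So $\bar r$ lies within $O(\ell^5\sigma)$ of the tangent plane and within $O(\alpha)$ of $\zeta_*(\theta_N)$. It is therefore within $O(\ell^5\sigma+\alpha^2)$ of a point $\zeta_*(\theta_{N+1})$ with $|\theta_{N+1}-\theta_N|=O(\alpha)$. This proves (H1) for $N+1$.

{\it The reference advances.} The net change of $\bar r$ is $\alpha P(1)q+o(\alpha)$. By (\ref{surface}), $P(1)$ is within $o(1)$ of the projector onto $\Upsilon'$ in the $+$ part and onto $n$ in the $-$ part. Also $\bar r^-=a(n+o(1))$. Thus $s$ changes by $\alpha(q^+\!\cdot\Upsilon'+o(1))$, and $|a|$ changes by $\alpha(\pm1+o(1))$ with the sign chosen in $q^-$.

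The sign rule keeps $\theta_{N+1}$ in the strip, and (H3) follows. In the first cycle $q^+\!\cdot\Upsilon'=|p'(0)|+o(1)$, and $p'(0)\neq0$ by stability. In later cycles $q^+=\Upsilon'+o(1)$. So $s$ increases by at least $\alpha/C$ in each cycle and reaches $S$ after $O(1/\alpha)$ cycles.

During cycle $N$ the system is within $O(\delta)$ of the steady state with the $s$-coordinate of $\theta_N$. This proves (a) and the last assertion of the theorem. By (\ref{surface}) and (H1), the recorded points are within $O(\delta^2+\ell^6\sigma)$ of $\Upsilon$. Their chords add $O(\alpha^2)$, which proves (b).

{\it Stopping.} Near $\bar s$, Lemmas 1 and 2 hold with $M=1$ and for all small $a$. Since $1$ is not an eigenvalue of $\cA$, the input $u$ is a coordinate on the surface, and $W^v(1)$ is invertible. Put $\bar u=(p(\bar s),p(\bar s))$.

Once the recorded parameter crosses $p(\bar s)$, take for $q$ the least-norm solution of $\alpha[\hat P(1)q]^u=\bar u-\bar r^u$, shortened to length 1 if it is longer. The estimates above are unchanged. Each shortened move brings $\bar r^u$ closer to $\bar u$ by at least $\alpha/C$. After the first unshortened move, $\bar r^u=\bar u+O(\ell^6\sigma)$. Now take $\theta=(\bar s,0)$, freeze $r$ at $(\bar u,\bar r^v)$, and freeze $Z$ at the solution of (\ref{design}) under the extra constraint $Z^u(1)=0$.

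This constraint can be met with $\|Z\|\le C$. Indeed, the filter
\[
Z^\circ+z^{-1}(I-Z^\circ W)\begin{pmatrix}0\\ W^v(1)^{-1}\end{pmatrix}
\]
is a right inverse of $W$, has the same leading coefficient as $Z^\circ$, and has zero $u$-half at $z=1$. Cutting it off requires only a negligible correction. So (\ref{out}) holds, and the closeness argument gives $D_t\le C\alpha$ forever.

The matrix $Z^v(1)$ is invertible, because $W^v(1)Z^v(1)$ is within $\frac14$ of $I$. Hence there is $\omega_*$ with $Z(1)\omega_*=\zeta_*-r$, and (\ref{law}) becomes $\tilde\zeta=Z(\omega-\omega_*)$ for large $t$. Let $D=\limsup D_t$. Applying $W$ gives $\limsup|\omega_t-\omega_*|\le C(\sigma'+D^2)$. Lemma 1(iii) then gives $D\le C(\sigma'+D^2)$. As $D\le C\alpha$, we obtain $D\le C\sigma'$, which is (c). \hfill$\square$

\subsection{The square root is unavoidable: proof of Theorem 2}

Tracing within $\varepsilon$ implies tracing within any larger number. So suppose that the law succeeds with $\varepsilon=c_0\sigma^{1/2}$, where $c_0$ is a small constant to be fixed. Let $\gamma(s_b)$ be the blind state and put $\varrho_i=|(x_i,p_i)-\gamma(s_b)|$.

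In the noise-free run, let $i_b$ be the first time with $\varrho_i\le(1+\max|\gamma'|)\varepsilon$. Before this time $s_i<s_b$. Since $\Gamma$ is embedded, $|s_{i_b}-s_b|\le C\varepsilon$. Any tracing that agrees with this run up to $i_b$ therefore has at least $1/(C\varepsilon)$ steps on each side of $i_b$, and satisfies
\begin{equation}
\varrho_i\le C\varepsilon(1+|i-i_b|). \label{cone}
\end{equation}

Let $\lambda$ be unreachable, and take $|\phi|=1$. The number $Y_i=\phi(x_i-x(s_b))$ obeys
\[
Y_{i+1}=\lambda Y_i+\phi\xi_i+O(\varrho_i^2),
\]
with no linear term in the control. A single kick $\xi_{i_b}$ of suitable sign makes $|Y_{i_b+1}|\ge\sigma/2$. With no further noise, (\ref{cone}) gives
\[
|Y_{i_b+1+j}|\ge|\lambda|^j\Big(\frac\sigma2-C\varepsilon^2\sum_{m\ge1}(1+m)^2|\lambda|^{-m}\Big)\ge|\lambda|^j\frac\sigma4
\]
if $c_0$ is small. For $j$ of order $1/\varepsilon$ the right side tends to infinity as $\sigma\to0$. This is impossible in a tracing.

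Let $\lambda$ be unseen, and take $|\psi|=1$. For a large constant $J$, put $x_0'=x_0$ and
\[
x_i'=x_i+J\varepsilon\lambda^{i-i_b}\psi\qquad(1\le i\le i_b).
\]
We make this a run with the same inputs and outputs as the noise-free one. The first step needs a kick of size $J\varepsilon|\lambda|^{1-i_b}$, which is less than $\sigma$. Since $A\psi=\lambda\psi$ and $c\psi=0$, the later values of $\xi_i$ and $\eta_i$ need only be of size
\[
CJ\varepsilon|\lambda|^{i-i_b}(\varrho_i+J\varepsilon)\le CJ^2\varepsilon^2 ,
\]
by (\ref{cone}). This is admissible when $CJ^2c_0^2\le1$.

The law therefore applies the same $p_i$ in both runs. The second run has not yet come near $\gamma(S)$, and at time $i_b$ it is at $\gamma(s_b)+J\varepsilon(\psi,0)+O(\varepsilon)$. The vector $(\psi,0)$ is not tangent to $\Gamma$, because $\lambda\ne1$. For large $J$ this point is farther than $\varepsilon$ from $\Gamma$, a contradiction. We fix $J$ first and then $c_0$. \hfill$\square$

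\subsection{Generality and advantages}

\noindent
{\bf Proposition.} {\it Let $x\in\mathbb R^d$ and let $f,h$ be smooth. After almost every pair of polynomials of degree at most two is added to $f$ and $h$, condition (G) holds at every steady state.}

\medskip\noindent
{\it Proof.} We show that the data $(A,b,c,f'',h'')$ violating (G) lie in a semialgebraic set of codimension at least two.

A real $\lambda$ and a line of left eigenvectors are described by $d$ parameters. The conditions $\phi A=\lambda\phi$ and $\phi b=0$ are $d+1$ independent linear equations in $(A,b)$. These configurations thus form a connected algebraic manifold whose dimension is one less than that of the data.

On this manifold (G) can fail only in the following cases: $\lambda=\pm1$; $\lambda$ is multiple; $-\lambda$ is an eigenvalue; the controllability matrix has rank below $d-1$; the observability matrix is singular; or $\kappa=0$. Each case is algebraic after denominators are cleared. All are avoided by a diagonal $A$ with distinct entries above 1, a vector $b$ with exactly one zero entry, a vector $c$ with none, and a suitable $f_{pp}$. Each case therefore lowers the dimension again.

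Unseen real multipliers are treated in the same way, with $b$ and $c$ exchanged and $h''$ in place of $f_{pp}$. For nonreal $\lambda$ there are $2d$ parameters and $2d+2$ equations, so the codimension is already two.

Together with $f(x,p)=x$, the bad set has codimension at least $d+2$, while $(x,p)$ has dimension $d+1$. The added polynomials vary the values and the first two derivatives freely at each point. By the parametric transversality theorem, almost every choice avoids the bad set. \hfill$\square$

\medskip
The method has four advantages over those reviewed in Sec.~I. (i) It passes blind states with one actuator and one sensor. (ii) It needs neither the dimension nor the number of unstable directions, and that number may change along the curve. (iii) No gain is scanned, and sufficient excitation is proved instead of assumed. (iv) The optimizations (\ref{fit}) and (\ref{design}) are convex and have only $O(\ell^2)$ unknowns.

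\section{Application to bistable systems}

\subsection{Two-dimensional model: A bistable map with blind states}

Blind states occur already for an ordinary S-shaped curve and a linear sensor. Take
\begin{equation}
x_{i+1}=R\tanh x_i+p_i,\qquad y_i=g\,x_{i-1}-x_i,\qquad 1<g<R,
\end{equation}
with state $(x_i,x_{i-1})$. The steady states are $p=x-R\tanh x$, $y=(g-1)x$. Their multipliers are $0$ and $\lambda=R\operatorname{sech}^2x$, and the intermediate branch is the part with $\lambda>1$.

For the multiplier $\lambda$ we have $\phi=(1,0)$ and $\psi=(\lambda,1)^{\mathsf T}$, so $\phi b=1$ and $c\psi=g-\lambda$. The intermediate branch thus contains two blind states $x=\pm x_b\neq0$, at which $\lambda=g$. Since $c\psi$ changes sign there, they persist under every small perturbation of the system.

The law (\ref{liu}) has the characteristic polynomial
\[
Q(z)=z(z-\lambda)(z-k')+k(z-1)(z-g).
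\]
If all its roots are inside the unit circle, then $|kg|<1$ and $|\lambda+k'-k|<3$, so $|k'|<R+4$. Also $Q(g)=g(g-\lambda)(g-k')>(g-1)^3$. Hence no pair $(k,k')$ gives linear stability when
\[
|\lambda-g|\le\frac{(g-1)^3}{g(g+R+4)} .
\]
Rescanning the coefficients, as proposed in Ref.~\cite{Liu}, cannot stabilize these two intervals.

At the blind states $c(A+\lambda)^{-1}b=-1/\lambda$. Equation (\ref{kappa}) gives
\[
\kappa=-\frac{w_p}{1+g}\,R\tanh''(\pm x_b)\neq0 .
\]
The other parts of (G) are immediate. By Theorems 1 and 2, the whole loop can be extracted, and the least possible excursion is $\sigma^{1/2}$ up to logarithmic factors.

\subsection{Infinite-dimensional model: A delay feedback system}

The hybrid optical device of Gibbs {\it et al.} \cite{Gibbs81}, which was simulated in Ref.~\cite{Liu}, obeys
\begin{equation}
\tau\dot x(t)=-x(t)+p\,G(x(t-1)),\qquad G(x)=\pi[1+2B\cos(x-\varphi_0)],
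\end{equation}
where $t$ is now continuous time. We assume $0<2B<1$, so that $G>0$. The parameter is held constant over each delay interval, and $x$ is read at the end of the interval. The state is a segment in $C[0,1]$, the map $f$ is smooth, and $A$ is compact. The steady states form the single curve $p=x/G(x)$, and they are stable for small $p$.

Put $\nu=pG'(x)$. For $\lambda\ne0$, the equation $\lambda\psi=A\psi+\epsilon b$ reads
\[
\lambda(\tau\dot\psi+\psi)=\nu\psi+\epsilon G,\qquad \psi(1)=\lambda\psi(0).
\]
With $\epsilon=0$, every eigenfunction is a multiple of $e^{\vartheta t}$, where $\tau\vartheta+1=\nu/\lambda$ and $e^\vartheta=\lambda$. Since $\psi(1)\ne0$, no multiplier is unseen.

The eigenspace is one-dimensional, so $\lambda$ is unreachable only if the equation is solvable with $\epsilon=1$. In that case
\[
\psi(1)=\lambda\psi(0)+\frac{G}{\lambda\tau}\int_0^1e^{\vartheta t}\,dt ,
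\]
and the integral must vanish. This requires $\vartheta$ to be a nonzero multiple of $2\pi i$. But then $\lambda=1$ and $\tau\vartheta+1=\nu$ is real, which is impossible.

There are thus no blind states, for any $\tau>0$. Theorem 1 applies to every compact arc that starts at small $p$, and gives tracing within $O(\ell^{24}\sigma)$. This includes the cases $B=0.3$ with $\tau=6.25$ and $\tau=0.2$ of Ref.~\cite{Liu}. It also includes all further folds and all self-pulsing parts of the curve, however many modes are unstable there.

\section{Conclusion and discussion}

We have proved that one output and one parameter suffice to extract the whole steady-state curve of a generic system, starting from a stable state. A period-two modulation makes the blind modes weakly controllable and observable, and the controller learns them as it moves. Crossing a blind state requires an excursion of order $\sigma^{1/2}$ even when the model is known. The model-free procedure attains this order up to logarithms, and it still records the curve at essentially the noise level.

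The results are asymptotic. The admissible noise level depends on the system, and the powers of $\ell$ and the cycle length were chosen to keep the proof short. No simulation or experiment is reported, and practical settings remain to be determined. It is also open whether the logarithms can be removed, and which exponent replaces $1/2$ when $\kappa=0$.

\begin{thebibliography}{99}
\bibitem{Gibbs76} H. M. Gibbs, S. L. McCall, and T. N. C. Venkatesan, Phys. Rev. Lett. {\bf 36} (1976) 1135.
\bibitem{Raze} G. Raze, G. Abeloos, and G. Kerschen, arXiv:2408.00138.
\bibitem{Zimm} E. C. Zimmermann, M. Schell, and J. Ross, J. Chem. Phys. {\bf 81} (1984) 1327.
\bibitem{Macke} B. Macke, J. Zemmouri, and N. E. Fettouhi, Phys. Rev. A {\bf 47} (1993) R1609.
\bibitem{Liu} Y. Liu, H. Ping, H. Zhao, and Y. Wang, {\it Extracting and Stabilizing the Unstable State of Hysteresis Loop}, arXiv preprint (April 1999).
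\bibitem{OGY} E. Ott, C. Grebogi, and J. A. Yorke, Phys. Rev. Lett. {\bf 64} (1990) 1196.
\bibitem{Pyragas} K. Pyragas, V. Pyragas, I. Z. Kiss, and J. L. Hudson, Phys. Rev. Lett. {\bf 89} (2002) 244103.
\bibitem{Hassouneh} M. A. Hassouneh, H.-C. Lee, and E. H. Abed, Proc. American Control Conference (2004) 3950.
\bibitem{Siettos} C. I. Siettos, I. G. Kevrekidis, and D. Maroudas, Int. J. Bifurcation Chaos {\bf 14} (2004) 207.
\bibitem{Sieber} J. Sieber and B. Krauskopf, Nonlinear Dyn. {\bf 51} (2008) 365.
\bibitem{Barton} D. A. W. Barton and J. Sieber, Phys. Rev. E {\bf 87} (2013) 052916.
\bibitem{Li} Y. Li and H. Dankowicz, arXiv:2203.10306.
\bibitem{Rezaee} H. Rezaee and L. Renson, arXiv:2307.09806.
\bibitem{Petrov} V. Petrov, E. Mihaliuk, S. K. Scott, and K. Showalter, Phys. Rev. E {\bf 51} (1995) 3988.
\bibitem{Berberich} J. Berberich, J. K\"ohler, M. A. M\"uller, and F. Allg\"ower, arXiv:2105.08567.
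\bibitem{Pana} I. Panagiotopoulos, J. Starke, J. Sieber, and W. Just, arXiv:2203.02484.
\bibitem{Lee} W. S. Lee, B. D. O. Anderson, R. L. Kosut, and I. M. Y. Mareels, Int. J. Adapt. Control Signal Process. {\bf 7} (1993) 183.
\bibitem{Milanese} M. Milanese and A. Vicino, Automatica {\bf 27} (1991) 997.
\bibitem{Wang} Y.-S. Wang, N. Matni, and J. C. Doyle, IEEE Trans. Autom. Control {\bf 64} (2019) 4234.
\bibitem{Ho} D. Ho and J. C. Doyle, {\it Scalable Robust Adaptive Control from the System Level Perspective}, Proc. American Control Conference (2019).
\bibitem{Coron} J.-M. Coron, Math. Control Signals Systems {\bf 5} (1992) 295; {\bf 7} (1994) 187.
\bibitem{Brivadis} L. Brivadis, J.-P. Gauthier, L. Sacchelli, and U. Serres, arXiv:2011.12395.
\bibitem{Nett} C. N. Nett, C. A. Jacobson, and M. J. Balas, IEEE Trans. Autom. Control {\bf 29} (1984) 831.
\bibitem{WM} N. Wiener and P. Masani, Acta Math. {\bf 98} (1957) 111; {\bf 99} (1958) 93.
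\bibitem{Gibbs81} H. M. Gibbs, F. A. Hopf, D. L. Kaplan, and R. L. Shoemaker, Phys. Rev. Lett. {\bf 46} (1981) 474.
\end{thebibliography}
\end{document}
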